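\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{dc}[theorem]{Definition/Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\ff}{\mathbf f}
\newcommand{\fg}{\mathbf g}
\newcommand{\rest}{{\restriction}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cf}{cf}
\newcommand{\stage}[2]{\par\medskip\noindent
  \underline{Stage #1}: #2\par\nobreak\smallskip}

\begin{document}

\title{Almost free non-Whitehead groups without $\lambda$-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah showed under GCH that if the least cardinality $\kappa$ of a
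non-free Whitehead group is not inaccessible, then some $\kappa$-free
abelian group of cardinality $\kappa$ fails to be Whitehead. We give a
short proof which uses neither $\lambda$-systems nor transversals.
\end{abstract}

\maketitle
\numberwithin{equation}{section}
\setcounter{section}{-1}

\section{Introduction}

An abelian group $G$ is a \emph{Whitehead group} if $\Ext(G,\bbZ)=0$. It
is \emph{$\kappa$-free} if all its subgroups with fewer than $\kappa$
elements are free. Free groups are Whitehead, and the converse is
independent of ZFC, even together with the generalized continuum
hypothesis (GCH). The standard reference is Eklof and Mekler \cite{EM02}.

G\"obel asked whether GCH allows a cardinal $\kappa$ at which non-free
$\kappa$-free groups of cardinality $\kappa$ exist and are all Whitehead.
Shelah \cite{Sh:587} obtained a model with such a $\kappa$ in which,
moreover, all smaller Whitehead groups are free. There $\kappa$ is
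inaccessible, that is, an uncountable regular strong limit cardinal. In
\cite{Sh:914} he showed that these properties force $\kappa$ to be
inaccessible. This is Theorem \ref{main} below.

The proof in \cite{Sh:914} is the only earlier one known to us. Its hard
case is $\kappa=\mu^+$ with $\mu$ singular. After an analysis of the
minimal ranks of non-free quotients, it uses the structure theory of
\cite{Sh:161} and \cite{Sh:521} to pass from a group to a family of
countable sets based on a $\lambda$-system, and from that family to a new
group. The same theory supplies the $\kappa$-freeness of the new group.

We avoid both the rank analysis and the structure theory. We glue
together members of a filtration of the given group, and show that
replacing the shared generators by arbitrary primitive vectors does not
destroy freeness. The tool is Claim \ref{free}(2), which is proved by one
induction on cardinality. That claim and Stage D, which makes it
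applicable, are the new steps.

The other ideas are borrowed. The use of diamond in Stage A and the tree
in Stage B follow \cite{Sh:914}, although counting now replaces the weak
diamond. Replacing a generator by a difference of two generators is also
taken from \cite{Sh:914}. The diagonal argument in Stage E is from
\cite[\S1]{Sh:667}, and is close to the ``very weak diamond'' of
\cite[\S2]{EkSh:749}. All of these arguments are given in full. Beyond
basic algebra and set theory we quote only the four classical results in
Fact \ref{known}, each of which is also used in \cite{Sh:914}.

\begin{convention}
All groups are abelian, and $\gen X$ is the group generated by $X$. We
write $V^{(X)}$ for the direct sum of copies of $V$ indexed by $X$, and
$ux$ for the element $u\in V$ in the copy with index $x$. An element of a
free group is \emph{primitive} if it belongs to some basis. A
\emph{filtration} of a group of cardinality $\kappa$ is a continuous
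chain $(G_\alpha:\alpha<\kappa)$ of subgroups of cardinality $<\kappa$
whose union is the group.

Subgroups of free groups are free, and subgroups of Whitehead groups are
Whitehead. The union of a continuous chain is free if its first term and
its successive quotients are free. We use these facts without comment.
\end{convention}

\begin{fact}\label{known}
\leavevmode
\begin{enumerate}
\item Countable Whitehead groups are free \cite{St51}.
\item For singular $\lambda$, each $\lambda$-free group of cardinality
$\lambda$ is free \cite{Sh:52}.
\item Under GCH, if $\mu>\aleph_0$ and $S\subseteq\mu^+$ is a stationary
set of limit ordinals of cofinality $\ne\cf(\mu)$, then $\diamondsuit_S$
holds \cite{Gr76,Sh:108}; see also \cite{Sh:922}.
\item Let $\kappa$ be regular and uncountable, and let
$(G_\alpha:\alpha<\kappa)$ be a filtration of a $\kappa$-free group $G$
of cardinality $\kappa$. If $S\subseteq\kappa$, $\diamondsuit_S$ holds,
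and no $G_{\delta+1}/G_\delta$ with $\delta\in S$ is Whitehead, then $G$
is not Whitehead \cite{Sh:44}; see \cite[Ch.~XII, \S1]{EM02}.
\end{enumerate}
\end{fact}

The groups we construct have the following form.

\begin{definition}\label{frame}
Let $\sigma$ be an infinite regular cardinal.

\noindent
1) A \emph{$\sigma$-frame} $\ff$ consists of a set $X$ of
\emph{generators}, a \emph{level} function $\ell:X\to\sigma$, and pairs
$(X_s,H_s)$ for $s$ in an index set $I$, such that:
\begin{enumerate}
\item[(a)] $X_s\subseteq X$, and $H_s$ is a group having as a subgroup
the free group $\gen{X_s}$ with basis $X_s$;
\item[(b)] if $r\ne s$, then $\ell$ is bounded below $\sigma$ on
$X_r\cap X_s$.
\end{enumerate}

\noindent
2) A \emph{twist} $v$ of $\ff$ is a free group $V$ together with
primitive elements $v_{s,x}\in V$ for $s\in I$ and $x\in X_s$. The group
$A^v(\ff)$ is obtained from $V^{(X)}\oplus\bigoplus_{s\in I}H_s$ by
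identifying the element $x$ of $H_s$ with $v_{s,x}x$, for all $s\in I$
and $x\in X_s$.

\noindent
3) For the trivial twist ($V=\bbZ$, all $v_{s,x}=1$) we write $A(\ff)$.
For $i<\sigma$, its subgroup generated by the $x\in X$ of level $<i$ is
denoted by $B_i(\ff)$.
\end{definition}

Thus $A^v(\ff)$ is a pushout of the inclusion
$\bigoplus_s\gen{X_s}\subseteq\bigoplus_sH_s$, and we have exact
sequences
\begin{gather}
0\to V^{(X)}\to A^v(\ff)\to\bigoplus_{s\in I}H_s/\gen{X_s}\to0,
\label{ses}\\
\Hom(V^{(X)},\bbZ)\xrightarrow{\ \partial\ }
\prod_{s\in I}\Ext(H_s/\gen{X_s},\bbZ)\to\Ext(A^v(\ff),\bbZ).
\label{les}
\end{gather}
In particular $\partial$ is onto if $A^v(\ff)$ is Whitehead. By
naturality, the $s$-th coordinate of $\partial\varphi$ is the class of
the pushout of $\gen{X_s}\subseteq H_s$ along
$x\mapsto\varphi(v_{s,x}x)$. So it is zero if $\varphi(v_{s,x}x)=0$ for
all $x\in X_s$.

\section{The least cardinality of a non-free Whitehead group}

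\begin{theorem}[Shelah]\label{main}
Assume GCH. Suppose that $\kappa$ is the least uncountable cardinal for
which a non-free $\kappa$-free Whitehead group of cardinality $\kappa$
exists, and that $\kappa$ is not inaccessible. Then some $\kappa$-free
group of cardinality $\kappa$ is not Whitehead.
\end{theorem}

\begin{proof}
We use two general statements about frames, \ref{sub} and \ref{free},
which are proved afterwards and do not depend on the theorem.

\stage{A}{A filtration and ladders.}

First,
\begin{enumerate}
\item[$(*)_1$] Whitehead groups of cardinality $<\kappa$ are free.
\end{enumerate}
[Why? A counterexample of least cardinality $\lambda$ is uncountable by
\ref{known}(1), and is $\lambda$-free. This contradicts the choice of
$\kappa$.]

By \ref{known}(2), $\kappa$ is regular. Since GCH holds and $\kappa$ is
not inaccessible, $\kappa=\mu^+$ for some $\mu$. Put $\sigma=\cf(\mu)$.
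It suffices to find a $\kappa$-free non-Whitehead group of cardinality at
most $\kappa$, since a smaller $\kappa$-free group is free.

Fix a non-free $\kappa$-free Whitehead group $G$ of cardinality $\kappa$.
Choose a filtration recursively, with $G_0=0$, so that
$G_{\delta+1}/G_\delta$ is non-free whenever $\delta$ belongs to
\[
S=\{\delta<\kappa: G/G_\delta\text{ is not $\kappa$-free}\}.
\]
Then $0\notin S$. The set $S$ is stationary, since a club disjoint from
it would show that $G$ is free. By $(*)_1$,
\begin{enumerate}
\item[$(*)_2$] $G_{\delta+1}/G_\delta$ is not Whitehead for $\delta\in S$.
\end{enumerate}
Next,
\begin{enumerate}
\item[$(*)_3$] if $\mu>\aleph_0$, there are a stationary $E\subseteq S$
and, for each $\delta\in E$, a strictly increasing continuous
$\eta_\delta:\sigma\to\delta\setminus S$ with $\eta_\delta(0)=0$ and
supremum $\delta$.
\end{enumerate}
[Why? By $(*)_2$ and \ref{known}(3),(4), there is a club $C$ of limit
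ordinals such that all members of $S\cap C$ have cofinality $\sigma$. One
of $\aleph_0,\aleph_1$ differs from $\sigma$, and both are below
$\kappa$, so $C\setminus S$ is unbounded. Let $E$ consist of the limit
points of $C\setminus S$ which lie in $S$. It is a stationary subset of
$S\cap C$. For $\delta\in E$ take $\eta_\delta$ strictly increasing,
continuous and cofinal in $\delta$, starting at $0$, with values in
$C\setminus S$ at successors. Its values at limits lie in $C$ and have
cofinality $<\sigma$, so they too avoid $S$.]

If $\alpha<\beta<\kappa$ and $\alpha\notin S$, then $G_\beta/G_\alpha$ is
free, so we can fix a basis $Y(\alpha,\beta)$ of a complement of
$G_\alpha$ in $G_\beta$. By continuity,
\begin{enumerate}
\item[$(*)_4$] for $\delta\in E$, the sets
$Y(\eta_\delta(k),\eta_\delta(k+1))$, $k<\sigma$, are disjoint and their
union is a basis of $G_\delta$; those with $k<i$ generate
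$G_{\eta_\delta(i)}$.
\end{enumerate}

\stage{B}{The theorem holds when $\mu$ is regular.}

There are a group $H$ of cardinality $\le\mu$ and an independent subset
$Y$, the disjoint union of sets $Y_k$ ($k<\mu$), such that $H/\gen Y$ is
not Whitehead while $H/\gen{\bigcup_{k<i}Y_k}$ is free for each $i<\mu$.
For $\mu>\aleph_0$, take $H=G_{\delta+1}$ with $\delta\in E$ and use
$(*)_2$--$(*)_4$. For $\mu=\aleph_0$, take $H$ free on
$\{y_k:k<\omega\}$ and $Y_k=\{y_k-2y_{k+1}\}$; then
$H/\gen Y\cong\bbZ[1/2]$.

Define a $\mu$-frame $\ff$ with index set ${}^\mu2$ as follows. The
generators of level $i$ are the pairs $(\nu,y)\in{}^i2\times Y_i$. For
$s\in{}^\mu2$, let $H_s$ be a copy of $H$ in which each $y\in Y_i$ is
renamed $(s\rest i,y)$, and let $X_s$ be the resulting copy of $Y$.

Clearly $|A(\ff)|\le\kappa$. A subgroup of cardinality $\le\mu$ lies in
$A(\fg)$ for a subframe $\fg$ (see \ref{sub}) obtained by keeping only
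$\mu$ of the indices, and $A(\fg)$ is free by \ref{free}(1). So $A(\ff)$
is $\kappa$-free. By GCH, $|X|\le\mu$, so the domain of $\partial$ in
\eqref{les} has at most $\kappa$ elements. Its target is a product of
$\kappa$ non-zero groups and so has at least $2^\kappa$ elements. Hence
$A(\ff)$ is not Whitehead.

\stage{C}{The frame for singular $\mu$.}

From now on $\sigma<\mu$. Let
$T=\{\eta_\delta\rest(i+2):\delta\in E,\ i<\sigma\}$. For $t\in T$ of
length $i+2$, put $\max t=t(i+1)$ and
\[
X^t=\{t\}\times Y(t(i),t(i+1)),
\]
and give the members of $X^t$ level $i$. Let $X=\bigcup_{t\in T}X^t$. For
$\delta\in E$ let
\[
X_\delta=\bigcup_{i<\sigma}X^{\eta_\delta\rest(i+2)},
\qquad H_\delta=G_{\delta+1}.
\]
By $(*)_4$, the map $(t,y)\mapsto y$ identifies $\gen{X_\delta}$ with
$G_\delta\subseteq H_\delta$. Distinct $\delta$ have distinct
$\eta_\delta$, so \ref{frame}(1)(b) holds. We thus have a $\sigma$-frame
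$\ff$ with index set $E$.

For $\alpha<\kappa$, let $\ff_\alpha$ be the subframe with generators
$\bigcup\{X^t:\max t<\alpha\}$ and pairs $(X_\delta,H_\delta)$ for
$\delta\in E\cap\alpha$. For every twist $v$, the groups
$A^v(\ff_\alpha)$ form a continuous chain with union $A^v(\ff)$.

\stage{D}{For every twist $v$, the group $A^v(\ff)$ is $\kappa$-free.}

As $\kappa$ is regular, it suffices to show that each $A^v(\ff_\alpha)$
is free. By \ref{free}(2), we need only fix $i<\sigma$ and show that each
group $D_\alpha=A(\ff_\alpha)/B_i(\ff_\alpha)$ is free. By \ref{sub}(c),
these groups form a continuous chain with union $D=A(\ff)/B_i(\ff)$, and
$D_0=0$.

Define a homomorphism
\[
\pi:D\to\bigoplus_{\beta\in\kappa\setminus S}G/G_\beta
\]
as follows. A generator $(t,y)$ of level $<i$ goes to $0$. One of level
$\ge i$ goes to the coset of $y$ in the summand with index $t(i)$. An
element $h\in H_\delta$ goes to its coset in the summand with index
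$\eta_\delta(i)$. These rules agree on $X_\delta$, so $\pi$ is well
defined. It maps $D_\alpha$ into the free group
$\bigoplus_{\beta\in\alpha\setminus S}G_\alpha/G_\beta$. Hence $D_\alpha$
is free provided that $N_\alpha=D_\alpha\cap\ker\pi$ is free. The
$N_\alpha$ form a continuous chain starting at $0$, so it remains to
check that every $N_{\alpha+1}/N_\alpha$ is free.

If $\alpha\notin E$, then $\ff_{\alpha+1}$ has no new index. So
$D_{\alpha+1}/D_\alpha$ is free on the new generators of level $\ge i$,
and $N_{\alpha+1}/N_\alpha$ embeds in it.

If $\alpha\in E$, then $\ff_{\alpha+1}$ has no new generator, because the
ladders avoid $S$. So an element of $N_{\alpha+1}$ is the sum of some
$a\in D_\alpha$ and the image of some $h\in H_\alpha=G_{\alpha+1}$. For
$\beta=\eta_\alpha(i)$, the $\beta$-th coordinate of $\pi(a)$ lies in
$G_\alpha/G_\beta$ and cancels $h+G_\beta$. Therefore
$h\in G_\alpha=\gen{X_\alpha}$. All members of $X_\alpha$ are generators
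of $\ff_\alpha$, so the image of $h$ lies in $D_\alpha$. Thus
$N_{\alpha+1}=N_\alpha$.

\stage{E}{For some twist $v$, the group $A^v(\ff)$ is not Whitehead.}

Let $V$ be free on $\{e_\varepsilon:\varepsilon<\mu\}$. All our twists
use this $V$, so their groups have cardinality at most $\kappa$. Let
$J={}^\sigma\sigma$. By GCH, $\mu$ is a strong limit, and in particular
$|J|<\mu$. For $\delta\in E$ write
$\delta=\bigcup_{k<\sigma}a_{\delta,k}$ with $|a_{\delta,k}|<\mu$. For
each $t\in T$ there are at most $(2^\mu)^{|J|}=\kappa$ families, indexed
by $J$, of homomorphisms $V^{(X^t)}\to\bbZ$. List them, allowing
repetitions, as
\[
(\psi^j_{t,\gamma}:j\in J),\qquad\gamma<\kappa.
\]

For each $j\in J$ we define a twist $v^j$. Let $\delta\in E$, $i<\sigma$,
$t=\eta_\delta\rest(i+2)$ and $x\in X^t$. The function
\[
\varepsilon\mapsto
\bigl(\psi^j_{t,\gamma}(e_\varepsilon x):\gamma\in a_{\delta,j(i)}\bigr)
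\]
has domain $\mu$ and takes fewer than $\mu$ values. Choose
$\varepsilon\ne\zeta$ with the same value, and let $v^j_{\delta,x}$ be
the primitive element $e_\varepsilon-e_\zeta$. Then
\begin{enumerate}
\item[$(*)_5$] $\psi^j_{t,\gamma}(v^j_{\delta,x}x)=0$ for all
$\gamma\in a_{\delta,j(i)}$.
\end{enumerate}

Suppose that $A^{v^j}(\ff)$ is Whitehead for every $j\in J$. By $(*)_2$
and \eqref{les}, for each $j$ there is $\varphi^j:V^{(X)}\to\bbZ$ whose
image under the map $\partial$ belonging to $v^j$ has no zero coordinate.
Consequently,
\begin{enumerate}
\item[$(*)_6$] for all $j\in J$ and $\delta\in E$, some $x\in X_\delta$
satisfies $\varphi^j(v^j_{\delta,x}x)\ne0$.
\end{enumerate}
For $t\in T$ choose $g(t)<\kappa$ such that
$\varphi^j\rest V^{(X^t)}=\psi^j_{t,g(t)}$ for all $j\in J$ at once. Since
$\mu^{<\sigma}=\mu$, for each $\alpha<\kappa$ at most $\mu$ members $t$
of $T$ have $\max t<\alpha$. Hence the ordinals $\delta<\kappa$ such that
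\[
(\forall t\in T)\ (\max t<\delta\ \Rightarrow\ g(t)<\delta)
\]
include a club. Take such a $\delta$ in $E$, and choose $j\in J$ with
$g(\eta_\delta\rest(i+2))\in a_{\delta,j(i)}$ for all $i<\sigma$. By
$(*)_5$ we get $\varphi^j(v^j_{\delta,x}x)=0$ for every $x\in X_\delta$,
contrary to $(*)_6$.

So some $A^{v^j}(\ff)$ is not Whitehead, and by Stage D it is
$\kappa$-free.
\end{proof}

It remains to prove the two statements about frames. Both hold in ZFC.

\begin{dc}\label{sub}
Let $\ff$ be a $\sigma$-frame as in \ref{frame}. A \emph{subframe} $\fg$
has generators $X'\subseteq X$, index set $I'\subseteq I$ and pairs
$(X_s\cap X',H'_s)$, where $H'_s$ is a subgroup of $H_s$ with
\[
H'_s\cap\gen{X_s}=\gen{X_s\cap X'}.
\]
For $s\in I\setminus I'$ put $H'_s=\gen{X_s\cap X'}$. The
\emph{quotient frame} $\ff/\fg$ has generators $X\setminus X'$ and pairs
$(X_s\setminus X',H_s/H'_s)$ for $s\in I$. Levels and twists pass to
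$\fg$ and $\ff/\fg$ by restriction. For every twist $v$ and every
$i<\sigma$:
\begin{enumerate}
\item[(a)] $A^v(\fg)$ is naturally a subgroup of $A^v(\ff)$, and it meets
$V^{(X)}$ in $V^{(X')}$;
\item[(b)] $A^v(\ff)/A^v(\fg)\cong A^v(\ff/\fg)$ naturally;
\item[(c)] $A(\fg)\cap B_i(\ff)=B_i(\fg)$, so $A(\fg)/B_i(\fg)$ embeds in
$A(\ff)/B_i(\ff)$.
\end{enumerate}
\end{dc}

\begin{proof}
The displayed equation makes $X_s\setminus X'$ independent in $H_s/H'_s$,
so $\ff/\fg$ is a frame. It also shows that the natural map from the
sequence \eqref{ses} for $\fg$ to that for $\ff$ is injective on the
right-hand term. On the left-hand term the map is an inclusion. This
gives (a), and (c) follows from (a).

For (b), add the relations $V^{(X')}=0$ and $H'_s=0$ ($s\in I'$) to the
presentation of $A^v(\ff)$. They imply $H'_s=0$ for $s\notin I'$ as well,
and what remains is the presentation of $A^v(\ff/\fg)$.
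\end{proof}

\begin{claim}\label{free}
Let $v$ be a twist of a $\sigma$-frame $\ff$. Each of the following
conditions implies that $A^v(\ff)$ is free.
\begin{enumerate}
\item $|I|\le\sigma$, and $H_s/\gen{\{x\in X_s:\ell(x)<i\}}$ is free for
all $s\in I$ and $i<\sigma$.
\item $A(\ff)/B_i(\ff)$ is free for all $i<\sigma$.
\end{enumerate}
\end{claim}

\begin{proof}
1) We may assume that $I$ is an ordinal $\le\sigma$. By
\ref{frame}(1)(b) and the regularity of $\sigma$, for each $s<I$ there is
$i_s<\sigma$ such that
\[
W_s=\{x\in X_s:\ell(x)\ge i_s\}
\]
is disjoint from $X_r$ for all $r<s$. In particular the $W_s$ are
pairwise disjoint. For $s\le I$, let $\fg_s$ be the subframe with
generators $X\setminus\bigcup_{s\le r<I}W_r$ and pairs $(X_r,H_r)$ for
$r<s$. The groups $A^v(\fg_s)$ form a continuous chain which starts with
a free group and ends with $A^v(\ff)$.

By \ref{sub}(b), the quotient $A^v(\fg_{s+1})/A^v(\fg_s)$ is obtained
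from
\[
V^{(W_s)}\oplus\bigl(H_s/\gen{X_s\setminus W_s}\bigr)
\]
by identifying $v_{s,x}x$ with the coset of $x$, for $x\in W_s$. The
second summand is free by hypothesis. The elements $v_{s,x}x$ form part
of a basis of the first summand, so the relations merely eliminate these
basis elements. Hence every successive quotient is free, and so is
$A^v(\ff)$.

\smallskip\noindent
2) We use induction on the \emph{size}
$\lambda=|X|+\sum_{s\in I}|H_s|$ of $\ff$. Write $A=A(\ff)$ and
$B_i=B_i(\ff)$.

Suppose $\lambda\le\sigma$. Then $|I|\le\sigma$. The subframe $\fg$ with
generators $X_s$ and the single pair $(X_s,H_s)$ has $A(\fg)=H_s$. So by
\ref{sub}(c) the groups in condition (1) embed in the free groups
$A/B_i$, and part (1) applies.

Suppose $\lambda>\sigma$. List $X\cup I\cup\bigcup_sH_s$ as
$\{c_\zeta:\zeta<\lambda\}$. Fix a large regular $\chi$ and Skolem
functions for $(\mathscr H(\chi),\in)$. For $0<\xi<\lambda$ let $M_\xi$
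be the Skolem hull of $\sigma\cup\{\ff\}\cup\{c_\zeta:\zeta<\xi\}$, so
that $|M_\xi|<\lambda$. Let $\fg_\xi$ have generators $X\cap M_\xi$,
index set $I\cap M_\xi$ and groups $H_s\cap M_\xi$. By elementarity,
$\fg_\xi$ is a subframe of $\ff$ and $A(\fg_\xi)=A\cap M_\xi$. Let
$\fg_0$ be the empty frame, and put $A_\xi=A(\fg_\xi)$ for all
$\xi<\lambda$. Then
\begin{enumerate}
\item[$\oplus$] $A/(A_\xi+B_i)$ is free for all $\xi<\lambda$ and
$i<\sigma$.
\end{enumerate}
[Why? For $\xi=0$ this is the hypothesis. For $\xi>0$, some basis $U$ of
$A/B_i$ is an element of $M_\xi$. By elementarity the image of $A_\xi$ in
$A/B_i$ is $\gen{U\cap M_\xi}$.]

The frame $\mathbf q_\xi=\fg_{\xi+1}/\fg_\xi$ has size $<\lambda$. By
\ref{sub}(b),(c),
\[
A(\mathbf q_\xi)/B_i(\mathbf q_\xi)
\cong\frac{A_{\xi+1}}{A_\xi+(A_{\xi+1}\cap B_i)}
\cong\frac{A_{\xi+1}+B_i}{A_\xi+B_i},
\]
which is free by $\oplus$. So $\mathbf q_\xi$ satisfies condition (2),
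and by the induction hypothesis
\[
A^v(\fg_{\xi+1})/A^v(\fg_\xi)\cong A^v(\mathbf q_\xi)
\]
is free. The groups $A^v(\fg_\xi)$, $\xi<\lambda$, form a continuous
chain which starts at $0$ and has union $A^v(\ff)$. Therefore $A^v(\ff)$
is free.
\end{proof}

\begin{thebibliography}{EkSh:749}

\bibitem[EM02]{EM02}
P.~C. Eklof and A.~H. Mekler, \emph{Almost free modules: set-theoretic
methods}, revised ed., North-Holland, Amsterdam, 2002.

\bibitem[EkSh:749]{EkSh:749}
P.~C. Eklof and S. Shelah, \emph{On Whitehead precovers},
arXiv:math/0011228.

\bibitem[Gr76]{Gr76}
J. Gregory, \emph{Higher Souslin trees and the generalized continuum
hypothesis}, J. Symbolic Logic \textbf{41} (1976), 663--671.

\bibitem[Sh:44]{Sh:44}
S. Shelah, \emph{Infinite abelian groups, Whitehead problem and some
constructions}, Israel J. Math. \textbf{18} (1974), 243--256.

\bibitem[Sh:52]{Sh:52}
S. Shelah, \emph{A compactness theorem for singular cardinals, free
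algebras, Whitehead problem and transversals}, Israel J. Math.
\textbf{21} (1975), 319--349.

\bibitem[Sh:108]{Sh:108}
S. Shelah, \emph{On successors of singular cardinals}, Logic Colloquium
'78, North-Holland, Amsterdam, 1979, 357--380.

\bibitem[Sh:161]{Sh:161}
S. Shelah, \emph{Incompactness in regular cardinals}, Notre Dame J.
Formal Logic \textbf{26} (1985), 195--228.

\bibitem[Sh:521]{Sh:521}
S. Shelah, \emph{If there is an exactly $\lambda$-free abelian group then
there is an exactly $\lambda$-separable one in $\lambda$}, J. Symbolic
Logic \textbf{61} (1996), 1261--1278.

\bibitem[Sh:587]{Sh:587}
S. Shelah, \emph{Not collapsing cardinals $\le\kappa$ in
$(<\kappa)$-support iterations}, Israel J. Math. \textbf{136} (2003),
29--115.

\bibitem[Sh:667]{Sh:667}
S. Shelah, \emph{Successor of singulars: combinatorics and not collapsing
cardinals $\le\kappa$ in $(<\kappa)$-support iterations}, Israel J. Math.
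\textbf{134} (2003), 127--155.

\bibitem[Sh:914]{Sh:914}
S. Shelah, \emph{The first almost free Whitehead group}, Tbilisi Math. J.
\textbf{4} (2011), 17--28; arXiv:0708.1980.

\bibitem[Sh:922]{Sh:922}
S. Shelah, \emph{Diamonds}, Proc. Amer. Math. Soc. \textbf{138} (2010),
2151--2161.

\bibitem[St51]{St51}
K. Stein, \emph{Analytische Funktionen mehrerer komplexer
Ver\"anderlichen zu vorgegebenen Periodizit\"atsmoduln und das zweite
Cousinsche Problem}, Math. Ann. \textbf{123} (1951), 201--222.

\end{thebibliography}

\end{document}
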